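\documentclass[12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\I}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Unistochastic balls exist in almost all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengtsson, Ericsson, Ku\'s, Tadej, and \.Zyczkowski [Comm. Math. Phys. 259 (2005) 307--324] raised the question of whether the center of the polytope of $n\times n$ doubly stochastic matrices is surrounded by a ball of unistochastic matrices; that is, of matrices $[|u_{ij}|^2]$ with unitary $[u_{ij}]$. The ball exists if $n$ is prime and does not exist if $n=4$. We prove that it exists for all $n$ outside a set of natural density zero. The proof uses second-order deformations of complex Hadamard matrices of positive defect.
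\end{abstract}

\begin{keyword}
Unistochastic matrices\sep Birkhoff's polytope\sep Complex Hadamard matrices\sep Deformations
\MSC 15B51\sep 15B34\sep 14P10
\end{keyword}

\maketitle

\section{Introduction}

The squared moduli of the entries of a unitary matrix form a doubly stochastic matrix, which is called \emph{unistochastic}. Recovering the phases from the moduli means solving $(n-1)^2$ real equations in $(n-1)^2$ unknowns, and a solution can disappear under an arbitrarily small perturbation. This can happen even at the center of Birkhoff's polytope, the matrix with all entries $1/n$. One says that \emph{a unistochastic ball exists in order $n$} if all doubly stochastic matrices near the center are unistochastic.

Bengtsson, Ericsson, Ku\'s, Tadej, and \.Zyczkowski \cite{bektz} showed that the ball exists in order $3$ but not in order $4$, and asked to what extent this reflects the difference between prime and composite orders; see also \cite[Section 4.3]{tz}. The ball exists if there is a complex Hadamard matrix of \emph{defect zero}, i.e., one at which the map $[u_{ij}]\mapsto[|u_{ij}|^2]$ is a submersion \cite[Theorem 4.11]{tz}. Such matrices are known, in particular,
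\begin{itemize}
\item in all prime orders, where one can take the Fourier matrix; in composite orders its defect is positive \cite{tz};
\item in small composite orders; see Beauchamp and Nicoar\u a \cite{bn} and Lampio, Sz\"oll\H osi, and \"Osterg\aa rd \cite{lso};
\item in a number of composite orders up to $91$, by McNulty and Weigert \cite{mw}.
\end{itemize}
Further candidates are discussed in \cite{bop,bru}. Unistochastic segments from the center to the vertices were constructed in certain even orders in \cite{rgz}. To our knowledge, the orders in which a ball has been shown to exist form a set of density zero.

In this paper
\begin{itemize}
\item we prove that a unistochastic ball exists in a set of orders of density one, which is described by a condition on the prime factorization;
\item we give a method for realizing a cone of perturbations of the center near a Hadamard matrix of positive defect.
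\end{itemize}

Our Hadamard matrices have the block form of McNulty and Weigert \cite{mw}. Their tangent maps split into twisted copies of a unitary operator that Karabegov \cite{kar} studied as a Berezin transform. We also use Di\c t\u a's families \cite{dita} and an elementary case of Mann's theorem on roots of unity \cite{mann}.

The results are stated in Section \ref{s2}. Sections \ref{s3} and \ref{s4} deal with matrices of a fixed order $m$. In Section \ref{s5} we construct the required unitary matrices of order $mb$ under a nondegeneracy condition, which is verified in Section \ref{s6}.

\section{The main theorem}\label{s2}

\begin{theorem}\label{main}
The number of orders $n\le x$ in which there is no unistochastic ball is $o(x)$.
\end{theorem}

We derive it from the following statement.

\begin{theorem}\label{arith}
For each prime $q>81$ there is an integer $C(q)$ with the following property. Let $m=qm'$, where $m'>1$ and $q\nmid m'$. Then there is $P_0=P_0(m,q)$ such that a unistochastic ball exists in order $mb$ whenever
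\begin{itemize}
\item[\rm(i)] $b$ is squarefree and all its prime factors exceed $m^{C(q)}$, and
\item[\rm(ii)] at least $(m-1)^2$ of these factors exceed $P_0$ and are congruent to $3$ modulo $4$.
\end{itemize}
\end{theorem}

\begin{remark}
The factor $m'$ may contain any number of primes with any exponents. This freedom and the polynomial bound in (i) are both needed for Theorem \ref{main}. We do not decide the question for every $n$; for example, our theorems say nothing about prime powers.
\end{remark}

\begin{lemma}
Theorem \ref{arith} implies Theorem \ref{main}.
\end{lemma}

\begin{proof}
We use the classical fact that almost all integers have long gaps between their prime factors (cf. \cite[Chapter 1]{ht}), and prove the version that we need. Let $\nu_p$ be independent random variables with $\Pr(\nu_p\ge j)=p^{-j}$. The density of the integers $\prod p^{\nu_p}$ satisfying a condition on finitely many exponents equals the probability of that condition. Put $m(y):=\prod_{p\le y}p^{\nu_p}$. The mean of $\log m(y)$ is at most $2\log y$ for large $y$.

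Fix $C$, take $y_1$ large, and put $y_{j+1}:=e^{y_j}$. The events
\[
m(y_j)/m(y_{j-1}^{5C})\le y_j^4\quad\text{and}\quad \nu_p=0\ \text{ for }y_j<p\le y_j^{5C}
\]
are independent for different $j$. Their probabilities are bounded away from $0$, by Markov's inequality and Mertens' theorem. The probabilities of $m(y_{j-1}^{5C})>y_j$ are summable. By the Borel--Cantelli lemmas, almost surely for each $C$ there are arbitrarily large integers $y$ such that $\nu_p=0$ for $y<p\le m(y)^C$. Also, almost surely $m(y)\to\infty$ and $\nu_q=1$ for some prime $q>81$.

Hence, given $y_0$, an event of probability greater than $1-1/y_0$ is covered by finitely many conditions of the form
\[
m(y)=m,\qquad \nu_p=0\ \text{ for }y<p\le m^{C(q)},
\]
with $y\ge y_0$ and with $m,q$ as in Theorem \ref{arith}. The integers divisible by the square of a prime $p>y_0$ have upper density at most $1/y_0$. For each of the finitely many $m$, those violating (ii) have density zero, because $\sum_{p\equiv3\,(4)}1/p=\infty$. So the exceptional orders have upper density at most $2/y_0$.
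\end{proof}

\emph{The plan of the proof of Theorem \ref{arith}} is this. With a Hadamard matrix $F$ of order $m$ we associate a Hadamard matrix of order $mb$, whose tangent map splits into blocks indexed by $v\in\mathbb Z_b^2$. The block $v=0$ is the tangent map of $F$ and is degenerate. We deliberately make several other blocks degenerate too. Their kernels contribute quadratic terms that supply the missing directions. This gives an open cone of perturbations around any prescribed direction, and finitely many such cones cover a ball.

\section{The tangent map and its twists}\label{s3}

We write $\la X,Y\ra:=\sum\bar X_{ij}Y_{ij}$ and denote the entrywise product by $\circ$. Quotients and moduli of matrices are entrywise. So is $e^{\I w}$, whereas $\exp$ is the matrix exponential. A \emph{line} of a matrix is a row or a column. The \emph{height} of an integer array is the largest modulus of its entries.

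Let $V_m$ be the space of real $m\times m$ matrices with zero line sums. Row and column permutations act on it irreducibly. For a unitary $m\times m$ matrix $U$, put
\[
\rho(U):=[\,m|U_{ij}|^2-1\,]\in V_m .
\]
We call $U$ \emph{Hadamard} if $\rho(U)=0$. A ball exists if and only if the image of $\rho$ is a neighborhood of $0$. If $U$ has no zero entries and $\theta:=[\arg U_{ij}]$, then
\begin{equation}\label{closed}
\la\rho,d\theta\ra=d\Bigl(m\arg\det U-\sum\theta_{ij}\Bigr),
\end{equation}
since $\sum|U_{ij}|^2d\theta_{ij}=\im\tr U^*dU$.

Let $F$ be Hadamard of order $m$. Put $T(A):=(AF)/F$, so that $\la T(A),T(A')\ra=m\tr A^*A'$. For Hermitian $A$,
\begin{equation}\label{taylor}
\begin{gathered}
\rho(\exp(\I A)F)=-2\im T(A)+\mu(A)+O(\|A\|^3),\\
\mu(A):=|T(A)|^2-\re T(A^2).
\end{gathered}
\end{equation}
A real matrix $R=T(B)$ is orthogonal to $\im T(A)$ for all Hermitian $A$ if and only if $B$ is Hermitian. Denote the space of these $R$ by $\mathcal T_F$. For them,
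\begin{equation}\label{muR}
\la R,\mu(A)\ra=\la R,|T(A)|^2\ra-m\tr BA^2 .
\end{equation}
Suppose that $F$ moves among Hadamard matrices with velocity $\I R\circ F$. Then $R=T(B)\in\mathcal T_F$ and $\dot T(A)=\I T(AB)-\I R\circ T(A)$, whence
\begin{equation}\label{dotT}
\im\la T(A),\dot T(A)\ra=-\la R,\mu(A)\ra\qquad(A=A^*).
\end{equation}

Define a unitary operator $\Phi=\Phi_F$ on $\mathbb C^{m\times m}$ by $\Phi T(A):=\overline{T(A^*)}$. Its entries are
\begin{equation}\label{entries}
\Phi_{ij,i'j'}=\frac{F_{ij}F_{i'j'}}{mF_{ij'}F_{i'j}}.
\end{equation}
Let $\mathbb T$ be the torus of $m\times m$ matrices with entries of modulus $1$. We let $\Lambda\in\mathbb T$ act by entrywise multiplication and put
\[
K(F,\Lambda):=\ker(\Phi_F-\Lambda).
\]
If $T(A)$ belongs to this space, then so does $T(A^*)$. Hence it is spanned by the matrices $r=T(A)$ with $A=A^*$ and $\Lambda\circ r=\bar r$.

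If $K(F,\Lambda)$ is spanned by one such $r$, then under small perturbations the eigenvalue $1$ of $\Lambda^{-1}\Phi$ becomes $e^{\I\ell}$ with real analytic $\ell$. For the velocities $\I R\circ F$ and $\I w\circ\Lambda$,
\begin{equation}\label{dl}
\|r\|^2\dot\ell=2\la R,\mu(A)\ra-\la w,|r|^2\ra .
\end{equation}
Indeed, differentiating $\Phi T(A)=\overline{T(A)}$ and using \eqref{dotT} gives $\la\Phi r,\dot\Phi r\ra=2\I\la R,\mu(A)\ra$.

\begin{lemma}\label{coset}
Let $W\subset\mathbb R^{m\times m}$ be a subspace, and let $\dim K(F,\Lambda\circ e^{\I w})$ be constant for small $w\in W$.
\begin{itemize}
\item[\rm(a)] If $r\in K(F,\Lambda)$, then $|r|^2\perp W$.
\item[\rm(b)] If $m>81$ and $W$ has codimension at most $4$, then $K(F,\Lambda)=0$.
\item[\rm(c)] If $W$ contains all matrices vanishing on some line, then either $K(F,\Lambda)=0$, or $\Lambda=1$ on this line and $K(F,\Lambda)$ is spanned by its indicator.
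\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend $r$ to a smooth solution of $\Phi r=\Lambda\circ e^{\I w}\circ r$. Differentiate this equality and take the scalar product with $\Phi r$.

(b) Suppose that $K(F,\Lambda)\ne0$. Choose a smooth nonzero solution $r(w)=T(A(w))$ with Hermitian $A(w)$, and pass to an open set on which its support $E$ is constant. By (a), $|r(w)|^2$ varies in a space of dimension at most $4$. So at any point, the directions $w'\in W$ along which $|r|^2$ has zero derivative form a subspace of codimension at most $8$ in $\mathbb R^{m\times m}$. Since $\Lambda\circ e^{\I w}\circ r=\bar r$, the derivative of $r$ along such a $w'$ is $-\frac{\I}2w'\circ r$. If $|E|\ge9$, then we can take $w'\neq0$ supported on nine positions of $E$.

Using this derivative, or $r$ itself if $|E|<9$, we get a Hermitian $A\ne0$ such that $AF$ has at most nine nonzero entries. Then $A$ has at most nine nonzero rows, and so at most nine nonzero columns. As in the uncertainty principle of \cite{ds}, a nonzero row $a$ of $A$ satisfies $\|a\|^2=\|aF\|^2\le81\|a\|^2/m$, a contradiction.

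(c) Let $T(A)\in K(F,\Lambda)$. By (a), it is supported on the line, and hence so is $T(A^*)$. If the line is the $i$th row, then $A$ is a multiple of the matrix unit $E_{ii}$. If it is the $j$th column, then $F^*AF$ is a multiple of $E_{jj}$. In both cases $T(A)$ is a multiple of the indicator, which is fixed by $\Phi$.
\end{proof}

Consider the polynomial $D_F(z):=\det(I-\Phi_F^{-1}z)$ in the $m^2$ entries of $z$. It has degree $1$ in each variable. Its constant term is $1$, its linear coefficients are $-1/m$, and its top coefficient has modulus $1$. We repeatedly use the fact that a real analytic submanifold of dimension $k$ in a compact torus has Zariski closure of complex dimension at least $k$.

\begin{lemma}\label{poly}
{\rm(a)} There is a Hermitian $A$ such that $r=T(A)$ has no zero entries and $K(F,\bar r/r)=\mathbb Cr$.

{\rm(b)} Let $M$ be an invertible rational operator on $\mathbb R^{m\times m}$, and let $\Lambda,\Lambda'\in\mathbb T$. If $D_F(\Lambda'\circ e^{\I w})$ and $D_F(\Lambda\circ e^{\I Mw})$ vanish on a common piece of a real analytic hypersurface, then $M$ is a signed permutation of the entries. If moreover $M=I$, then $\Lambda=\Lambda'$.
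\end{lemma}

\begin{proof}
A factorization of $D_F$ would split the variables into two sets. The two corresponding principal minors of $\Phi$ would have product of modulus $1$. Then the unitary matrix $\Phi$ would be block diagonal, contrary to \eqref{entries}. Thus $D_F$ is irreducible.

It stays irreducible after each variable is replaced by a nonzero multiple of its $a$th power, $a\ge1$. To see this, write $D_F=D_0+z_{11}D_1$. The polynomial $D_0$ is nonconstant, squarefree, prime to $D_1$, and has constant term $1$. These properties survive the substitution, so Eisenstein's criterion applies.

(a) The zero set of $D_F$ in $\mathbb T$ meets every circle $\{e^{\I t}\Lambda\}$. Hence it has dimension $m^2-1$ and is Zariski dense in the complex hypersurface $D_F=0$. It therefore contains a point at which no partial derivative of $D_F$ vanishes. The kernel at this point is one-dimensional, and its generator has no zero entries by \eqref{dl}.

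(b) Let $\Pi$ be the Newton polytope of $D_F$. Choose $a$ so that $aM$ is integral, and regard both functions as Laurent polynomials in $e^{\I w/a}$. The first is irreducible, so it divides the second. Hence $M^T\Pi$ contains a translate of $\Pi$. The same holds for $M^{-1}$, and so $M^T\Pi$ is a translate of $\Pi$.

The vertices of $\Pi$ are $(0,1)$ matrices. They include $0$, all matrix units, and the all-ones matrix. Their differences generate $\mathbb Z^{m\times m}$, so $M$ is integral. The only integer functionals whose range on $\Pi$ has length $1$ are $\pm E_{ij}$. Thus $M$ permutes them. If $M=I$, then $D_F(\Lambda\circ z)=D_F(\Lambda'\circ z)$, and we compare the linear terms.
\end{proof}

\section{Deformations of the Fourier matrix}\label{s4}

From now on, $m=qm'$ is as in Theorem \ref{arith} and $d:=(m-1)^2$. Put $\omega:=e^{2\pi\I/m}$ and $\mathsf F:=m^{-1/2}[\omega^{xy}]_{x,y=0}^{m-1}$. For $u=(\alpha,\beta)\in\mathbb Z_m^2$, define an operator by $(G_uf)(x):=\omega^{\alpha x}f(x+\beta)$. At $\mathsf F$ we have
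\begin{equation}\label{weyl}
T(G_u)=[\omega^{\alpha x+\beta y}],\quad G_uG_{u'}=\omega^{\beta\alpha'}G_{u+u'},\quad G_u^*=\omega^{\alpha\beta}G_{-u}.
\end{equation}
Hence $\Phi T(G_u)=\omega^{-\alpha\beta}T(G_u)$, and the fixed space of $\Phi$ is spanned by the $T(G_u)$ with $\alpha\beta=0$. Its real elements form $\mathcal T_{\mathsf F}$.

\begin{lemma}\label{onto}
For every Hadamard $F$ sufficiently close to $\mathsf F$, the map
\[
(A,B)\mapsto\mu(A)-2\im T(B)
\]
sends the pairs of Hermitian matrices onto $V_m$.
\end{lemma}

\begin{proof}
The image is a cone. So it suffices to find, for $F=\mathsf F$, a zero at which the map is a submersion. Put $o:=(1,1)$ and $A:=G_o+G_o^*$. Then $\mu(A)\in V_m$ is a combination of $T(G_{\pm2o})$, and so it is orthogonal to $\mathcal T_{\mathsf F}$. Thus $A$ is the first component of a zero.

Let $R\in V_m$ be orthogonal to the image of the differential at this zero. Then $R=T(B)\in\mathcal T_{\mathsf F}$, where $B=\sum c_uG_u$ and the sum is over $\alpha\beta=0$, $\alpha\ne0\ne\beta$. Define $C$ by $T(C)=R\circ T(A)$. Differentiating \eqref{muR} gives $C+C^*-AB-BA=0$. By \eqref{weyl} and $c_{-u}=\bar c_u$, this reads
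\[
\sum c_u\Bigl((1-\omega^{\alpha})(1-\omega^{\beta})G_{u+o}+\omega(1-\omega^{-\alpha})(1-\omega^{-\beta})G_{u-o}\Bigr)=0 .
\]
If $c_u\ne0$, then $c_{u+2o}\ne0$ and $c_{u+4o}\ne0$. So $(\alpha+2j)(\beta+2j)=0$ in $\mathbb Z_m$ for $j=0,1,2$, which forces $m\mid8$. Therefore $R=0$.
\end{proof}

The Hadamard matrices near $\mathsf F$ need not form a manifold with tangent space $\mathcal T_{\mathsf F}$; see \cite{bb}. The next lemma replaces a description of them. Let $\mathcal U$ be the $d$-dimensional manifold of unitary matrices without zero entries whose first row and column are positive. We identify it with the set of all unitary matrices without zero entries, modulo row and column phases.

\begin{lemma}\label{wing}
There is an irreducible variety $\Sigma\subset(\mathbb C^\times)^{m\times m}$, defined over a number field $\mathbb K$, of dimension $k$ with $1\le k\le d$, such that $\mathsf F\in\Sigma$ and the following holds. Every neighborhood of $\mathsf F$ in $\mathcal U$ contains a $k$-dimensional analytic manifold $S$ of Hadamard matrices that are smooth points of $\Sigma$. For this $S$ there are an integer $\nu\ge1$ and analytic maps $F_\tau(a)\in\mathcal U$ and $\xi_\tau(a)\in V_m$, defined for $(a,\tau)$ near $0$ in $\mathbb R^d\times\mathbb R$, such that
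\begin{itemize}
\item[\rm(i)] $\rho(F_\tau(a))=\tau^{2\nu}\xi_\tau(a)$;
\item[\rm(ii)] $a\mapsto(F_0(a),\xi_0(a))$ is an immersion, and $a\mapsto F_0(a)$ is a submersion onto $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the semialgebraic sets
\begin{align*}
\mathcal G&:=\{(F,\xi,\varepsilon)\in\mathcal U\times V_m\times\mathbb R\mid\varepsilon>0,\ \rho(F)=\varepsilon\xi\},\\
\mathcal L&:=\{(F,\xi)\in\mathcal U\times V_m\mid(F,\xi,0)\in\overline{\mathcal G}\}.
\end{align*}
We have $\dim\mathcal G=d+1$, so $\dim\mathcal L\le d$. The first components of the points of $\mathcal L$ are Hadamard.

Let $\sigma$ be the permutation $(x,y)\mapsto(x+m',y+q)$ of rows and columns. Its fixed space $V_m^\sigma$ consists of the matrices in $V_m$ that depend only on $x\bmod m'$ and $y\bmod q$. The matrices $\mathsf F\circ e^{\I R}$ with $R\in V_m^\sigma$ are Hadamard \cite{dita}. They form a family $\mathcal D\subset\mathcal U$ of positive dimension, which is fixed pointwise by $\sigma$.

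\medskip
\emph{Step 1: The part of $\mathcal L$ over any neighborhood of any $F\in\mathcal D$ has dimension $d$.}

Let $\theta$ be the orthogonal projection of $\arg(U/F)$ to $V_m$. By \eqref{closed}, $U\mapsto(\theta,\rho)$ is a Lagrangian immersion near $F$. Hence $d\theta+\I\,d\rho$ is invertible on the complexified tangent space, and so $s:=\theta+\kappa\rho$ is a chart for a suitable real $\kappa$. The form $\la\rho,ds\ra$ is closed. Thus $\rho=\nabla\Psi(s)$ for an analytic function $\Psi$ with $\Psi(0)=0$. This function is $\sigma$-invariant and vanishes on $V_m^\sigma$.

Take a stratification of $\Psi^{-1}(0)$ satisfying Thom's condition $a_\Psi$ \cite{kp}: all limits of the direction of $\nabla\Psi$ are normal to the strata. Small spheres about $0$ are transversal to the strata. So for a small closed ball $\mathbb B$ about $0$ there is $\gamma>0$ such that, at each $s\in\partial\mathbb B$ with $|\Psi(s)|$ small, $\nabla\Psi(s)$ is zero or makes an angle at least $\gamma$ with the line $\mathbb Rs$.

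For small $\eta,\eta'>0$, the pairs
\begin{equation}\label{pair}
\bigl(\mathbb B\cap\{\Psi\le\eta\},\ \mathbb B\cap\{\Psi\le-\eta'\}\bigr)
\end{equation}
have the same homology, identified by inclusions. The Lefschetz number of the periodic map $\sigma$ on \eqref{pair} is the Euler characteristic of the fixed pair $(\mathbb B\cap V_m^\sigma,\varnothing)$, which is $1$. So this homology is nonzero.

Put $\Psi_\varepsilon:=\Psi+\varepsilon\|s-s_0\|^2$, where $s_0$ is so small that $s-s_0$ makes an angle less than $\gamma$ with $s$ on $\partial\mathbb B$. For small $\varepsilon>0$, the pair $(\mathbb B\cap\{\Psi_\varepsilon\le\eta\},\mathbb B\cap\{\Psi_\varepsilon\le-\eta\})$ lies between two pairs \eqref{pair}, so its homology is nonzero too. By the deformation lemma, $\mathbb B\cap\{|\Psi_\varepsilon|\le\eta\}$ contains either an interior critical point of $\Psi_\varepsilon$, or a boundary point with $\nabla\Psi_\varepsilon=-ts$, $t\ge0$. In the second case $-\nabla\Psi=ts+2\varepsilon(s-s_0)$, contrary to the choice of $\gamma$.

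Thus $\rho=2\varepsilon(s_0-s)$ somewhere in $\mathbb B$. Letting $\varepsilon\to0$, we obtain a point of $\mathcal L$ over $\mathbb B$ with $s+\xi/2=s_0$. Since $s_0$ ranges over an open set, Step 1 follows.

\medskip
\emph{Step 2: Choice of $\Sigma$ and $S$.}

Partition $\mathcal L$ into finitely many connected Nash manifolds, defined over the real algebraic numbers, on each of which the projection to $\mathcal U$ has constant rank. By Step 1, the closures of the projections of the $d$-dimensional pieces cover $\mathcal D$. One of these closures contains a sequence of distinct points tending to $\mathsf F$. Let $\mathcal C$ be the corresponding piece, $k\ge1$ its rank, and $\Sigma$ the Zariski closure of its projection.

The points of $\mathcal C$ lying over smooth points of $\Sigma$ in the given neighborhood form a nonempty open subset of $\mathcal C$, contained in $\overline{\mathcal G}\setminus\mathcal G$. By the wing lemma \cite[Section 9.7]{bcr}, a smaller open subset is the slice $\tau=0$ of an analytic family that lies in $\mathcal G$ for $\tau>0$. After shrinking again, the coordinate $\varepsilon$ is a power of $\tau$ times a positive function. A change of the parameter makes it $\tau^{2\nu}$.
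\end{proof}

Fix these data, with $S$ so close to $\mathsf F$ that Lemma \ref{onto} holds on $S$. We represent a tangent vector $\I R\circ F$ to $S$ by the real matrix $R$. Put
\[
\mathcal N_a:=d\xi_0(\ker dF_0(a)).
\]
This subspace has codimension $k$ in $V_m$.

\begin{definition}\label{frame}
A \emph{frame} consists of $F\in S$ and Hermitian matrices $A_c,B_c$ $(c=1,\dots,k)$ such that
\begin{itemize}
\item[(i)] $r_c:=T(A_c)$ has no zero entries and spans $K(F,\Lambda_c)$, where $\Lambda_c:=\bar r_c/r_c$;
\item[(ii)] the $k$ functionals $\la\,\cdot\,,\mu(A_c)\ra$ are independent on the tangent space to $S$ at $F$.
\end{itemize}
Put $\eta_c:=\mu(A_c)-2\im T(B_c)$. The frame \emph{carries} $X\in V_m$ if there are $a$ and $y_1,\dots,y_k>0$ such that the $\eta_c$ are independent modulo $\mathcal N_a$ and
\begin{equation}\label{carry}
F_0(a)=F,\qquad \xi_0(a)+\sum y_c\eta_c=X .
\end{equation}
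\end{definition}

\begin{lemma}\label{cover}
Let $H_1$ be a number and $\Delta$ a nonzero polynomial in the entries of $k$ matrices. There are finitely many nonempty open sets $\Omega\subset\mathbb T^k$, on which $\Delta\ne0$, with the following property. For each nonzero $X\in V_m$, one can permute its rows and columns and choose $\Omega$ so that every $(\Lambda_1,\dots,\Lambda_k)\in\Omega$ comes from a frame that carries a positive multiple of $X$ and satisfies
\begin{equation}\label{irr}
\la w,|r_c|^2\ra\ne0\quad\text{for all $c$ and all integer $w\ne0$ of height at most $H_1$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $F:=F_0(0)$. After a permutation, $X\notin\mathcal N_0$. After a positive scaling, $X-\xi_0(0)\notin\mathcal N_0$. Write this difference as a sum of $k$ vectors $\eta_c$ that are independent modulo $\mathcal N_0$, and find $A_c,B_c$ by Lemma \ref{onto}. Then \eqref{carry} has a nondegenerate solution $(a,y)$, which persists under small changes of $F\in S$, of the $\eta_c$, and of $X$.

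Conditions (i) and (ii) of Definition \ref{frame} and condition \eqref{irr} are Zariski open in $(A_1,\dots,A_k)$. Each of them can be satisfied:
\begin{itemize}
\item For (i), use Lemma \ref{poly}(a).
\item For (ii), a nonzero tangent vector $R$ has zero first row and column, so it is not orthogonal to $V_m$. It is orthogonal to all $\im T(B)$. By Lemma \ref{onto}, it is not orthogonal to all $\mu(A)$.
\item For \eqref{irr}, suppose that $\la w,|T(A)|^2\ra=0$ for all Hermitian $A$. Then $\la w,|r|^2+|\Phi r|^2\ra=0$ for all $r$, so $w\Phi=-\Phi w$. The diagonal entries give $w=0$.
\end{itemize}
So a small perturbation of the $A_c$ gives a frame that carries $X$ and satisfies \eqref{irr}.

By \eqref{dl} and (ii), for each nearby tuple $(\Lambda_c)$ there is a nearby $F\in S$ at which all $k$ eigenphases $\ell$ vanish. The kernels vary continuously. Hence all these tuples come from frames that satisfy \eqref{irr} and carry every matrix in a fixed neighborhood of $X$. Remove the zeros of $\Delta$ from this set of tuples. The lemma follows from the compactness of the unit sphere of $V_m$.
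\end{proof}

\section{Construction of the unitary matrices}\label{s5}

Let $b$ be odd and squarefree, $n:=mb$, and $\zeta:=\prod_{p\mid b}e^{2\pi\I/p}$. For $v=(\alpha,\beta)\in\mathbb Z_b^2$, define an operator on $\mathbb C^b$ by $(W_vf)(x):=\zeta^{\alpha x+\alpha\beta/2}f(x+\beta)$, with the exponent computed in $\mathbb Z_b$. Then
\[
W_v^*=W_{-v},\qquad W_vW_{v'}=\zeta^{(\beta\alpha'-\alpha\beta')/2}W_{v+v'} .
\]
Choose \emph{slopes} $s_i,t_j\in\mathbb Z_b$, one for each row and each column of an $m\times m$ matrix, so that all $s_i-t_j$ are invertible. Put $L_i:=\{\beta=s_i\alpha\}$ and $L'_j:=\{\beta=t_j\alpha\}$. Then $\mathbb Z_b^2=L_i\oplus L_j'$.

The operators $W_v$ with $v\in L_i$ have an orthonormal eigenbasis $f_{ix}$ indexed by the characters $x$ of $L_i$. In the same way $L'_j$ gives a basis $g_{jy}$. These bases are unbiased: $|\la f_{ix},g_{jy}\ra|^2=1/b$. For a unitary $F$ of order $m$, let
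\[
\widehat F:=[\,F_{ij}\la f_{ix},g_{jy}\ra\,]_{(i,x),(j,y)}
\]
be the matrix of $F\otimes I$ in the bases $e_i\otimes f_{ix}$ and $e_j\otimes g_{jy}$. This is the construction of \cite{mw}. Operators on $\mathbb C^m\otimes\mathbb C^b$ that multiply $\widehat F$ from the left are written in the first basis. The matrix $\rho(\widehat F)$ is constant on each $b\times b$ block, with values $\rho(F)$.

Let $\widehat T$ be the map $T$ for $\widehat F$. Decomposing $v=v'+v''$ with $v'\in L_i$ and $v''\in L'_j$, we get
\begin{equation}\label{split}
\begin{gathered}
\widehat T(A\otimes W_v)_{ix,jy}=\zeta^{\lambda_{ij}(v)/2}\,T(A)_{ij}\,x(v')y(v''),\\
\lambda_{ij}(v):=\frac{(\beta-s_i\alpha)(\beta-t_j\alpha)}{s_i-t_j}.
\end{gathered}
\end{equation}
On each block, the functions $x(v')y(v'')$ of $(x,y)$ are orthogonal for different $v$. Put $\Lambda(v):=[\zeta^{\lambda_{ij}(v)}]$. If $F$ is Hadamard, then for a Hermitian operator $\sum A_v\otimes W_v$ it follows that
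\begin{equation}\label{kernel}
\im\widehat T\Bigl(\sum A_v\otimes W_v\Bigr)=0\iff T(A_v)\in K(F,\Lambda(v))\ \text{ for all }v .
\end{equation}
The space $K(F,\Lambda(v))$ always contains the indicators of the rows $i$ with $v\in L_i$ and of the columns $j$ with $v\in L_j'$. Denote their span by $K_0(v)$. These solutions only change the row and column phases of $\widehat F$.

For $X\in V_n$, let $X^{\rm av}\in V_m$ be the matrix of its block averages. Let $V^\perp\subset V_n$ be the kernel of $X\mapsto X^{\rm av}$.

\begin{theorem}\label{cone}
Let $X_0\in V_n$, and let a frame $(F,A_c,B_c)$ carry $X_0^{\rm av}$. Suppose that $\pm v_1,\dots,\pm v_k\in\mathbb Z_b^2$ are distinct, that $\Lambda(v_c)=\Lambda_c$, and that
\begin{equation}\label{nondeg}
K(F,\Lambda(v))=K_0(v)\qquad\text{for all }v\ne0,\pm v_1,\dots,\pm v_k .
\end{equation}
Then there are a neighborhood of $X_0$ and $\varepsilon_0>0$ such that $\varepsilon X$ is in the image of $\rho$ for all $X$ in this neighborhood and all $0<\varepsilon<\varepsilon_0$.
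\end{theorem}

\begin{proof}
For $z\in\mathbb C$, put
\[
\widehat A_c(z):=A_c\otimes(zW_{v_c}+\bar zW_{-v_c})/\sqrt2,\qquad R_c(z):=\widehat T(\widehat A_c(z)).
\]
Since $r_c$ has no zero entries, $K_0(v_c)=0$. By \eqref{split}, the matrices $R_c(z)$ are real and lie in $V^\perp$. Those with different $c$ are orthogonal, and $R_c(z)\perp R_c(\I z)$.

Apply $\im\widehat T$ to the Hermitian operators $\sum_{v\ne0}A_v\otimes W_v$. By \eqref{kernel}, \eqref{nondeg}, and the description of $\mathcal T_{\widehat F}$, the image is the orthogonal complement in $V^\perp$ of all the $R_c(z)$. Choose a space $\mathcal H$ of such operators that is mapped isomorphically onto this image.

\medskip
\emph{Step 1: We solve all but $k$ of the equations.}

For $\varphi\in(\mathbb R/2\pi\mathbb Z)^k$ and $Y\in\mathcal H$, put $z_c:=\sqrt{y_c}\,e^{\I\varphi_c}$, $\delta:=\tau^\nu$, and
\[
G:=\exp\Bigl(\I\delta^2\sum y_cB_c\Bigr)F_\tau(a),\qquad
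U:=\exp\Bigl(\I\delta\sum\widehat A_c(z_c)+\I\delta Y\Bigr)\widehat G .
\]
Consider the equation
\begin{equation}\label{eq}
\rho(U)=\delta^2X+\delta\sum\kappa_cR_c(\I z_c)
\end{equation}
with unknowns $a$, $y$, $Y$, and $\kappa\in\mathbb R^k$. The number of real unknowns is $\dim V_n$. Divide the $V^\perp$ component of \eqref{eq} by $\delta$, and its block averages by $\delta^2$. By \eqref{split}, the term linear in $\sum\widehat A_c(z_c)+Y$ has zero block averages, even if $G$ is not Hadamard. So the resulting system is analytic at $\tau=0$, where it becomes
\begin{gather}
-2\im\widehat T\Bigl(\sum\widehat A_c(z_c)+Y\Bigr)=\sum\kappa_cR_c(\I z_c),\label{eq1}\\
\xi_0(a)+\widehat\mu\Bigl(\sum\widehat A_c(z_c)+Y\Bigr)^{\rm av}-2\sum y_c\im T(B_c)=X^{\rm av}.\label{eq2}
\end{gather}
Here $T,\widehat T,\widehat\mu$ are taken at $F_0(a)$, while the $R_c$ stay fixed. If $Y=0$, then the second term of \eqref{eq2} is $\sum y_c\mu(A_c)$. So for $X=X_0$ and every $\varphi$, the values $(a,y)$ from \eqref{carry} together with $Y=0$ and $\kappa=0$ give a solution.

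Let us check that it is nondegenerate. Suppose that $(\dot a,\dot y,\dot Y,\dot\kappa)$ solves the linearized system, and let $R$ be the tangent vector $dF_0(\dot a)$. Take the scalar product of the linearization of \eqref{eq1} with $R_c(z_c)$. By \eqref{split} and \eqref{dotT}, we obtain $\la R,\mu(A_c)\ra=0$ for each $c$. Hence $R=0$. Now \eqref{eq1} gives $\dot Y=0$ and $\dot\kappa=0$. Then \eqref{eq2} gives $d\xi_0(\dot a)+\sum\dot y_c\eta_c=0$ with $d\xi_0(\dot a)\in\mathcal N_a$. So $\dot y=0$, and $\dot a=0$ by Lemma \ref{wing}(ii).

By the implicit function theorem, \eqref{eq} has a solution $U(\varphi)$ on the whole torus for all $(\tau,X)$ near $(0,X_0)$. As $(\tau,X)\to(0,X_0)$, the unknowns converge to the above constants together with their derivatives in $\varphi$.

\medskip
\emph{Step 2: We choose $\varphi$ so that $\kappa=0$.}

All $U(\varphi)$ are close to $\widehat F$, so $\theta:=\arg(U/\widehat F)$ is single-valued. By \eqref{closed}, the form $\la\rho-\delta^2X,d\theta\ra$ has a primitive near $\widehat F$. Choose $\varphi$ that maximizes its value at $U(\varphi)$. By \eqref{eq},
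\[
\sum_{c'}\kappa_{c'}\la R_{c'}(\I z_{c'}),\partial\theta/\partial\varphi_c\ra=0\qquad(c=1,\dots,k).
\]
Up to a matrix that is constant on blocks, $\partial\theta/\partial\varphi_c=\delta(R_c(\I z_c)+o(1))$. So the matrix of this system, divided by $\delta$, is close to a positive diagonal matrix. Therefore $\kappa=0$ and $\rho(U)=\delta^2X$.
\end{proof}

\section{Proof of Theorem \ref{arith}}\label{s6}

We have to choose the slopes so that the matrices $\Lambda(v_c)$ lie in prescribed open sets and \eqref{nondeg} holds.

\subsection{Two arithmetic lemmas}

The first lemma transfers a degeneracy from a point of finite order to a subgroup. Its proof is a special case of the argument of Mann \cite{mann}.

\begin{lemma}\label{torsion}
Let $\mathcal M(z)$ be a matrix of polynomials in $N$ variables over a number field, all of whose minors have degree at most $H$ in each variable. Let $z_0\in(\mathbb C^\times)^N$ have squarefree order, whose prime factors exceed $(H+1)^N$ and are unramified in this field. Let $\Gamma$ be the set of $e\in\mathbb Z^N$ of height at most $H$ with $z_0^e=1$. Then $\rank\mathcal M(z)\le\rank\mathcal M(z_0)$ whenever $z^e=1$ for all $e\in\Gamma$.
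\end{lemma}

\begin{proof}
Any set of at most $(H+1)^N$ distinct roots of unity, of orders dividing that of $z_0$, is linearly independent over the field. Indeed, write a relation as $\sum_{j=0}^{p-1}c_je^{2\pi\I j/p}=0$, where the $c_j$ involve only the other primes. Since $p$ is unramified in the field containing the $c_j$, they are all equal. One of them is an empty sum, so all are zero. We conclude by induction on the number of primes.

Now let a minor vanish at $z_0$, and group its monomials by their values at $z_0$. The coefficients in each group sum to zero. Hence the minor vanishes at $z$.
\end{proof}

Let $p$ be an odd prime, and let $s_1,\dots,s_h,t_1,\dots,t_h\in\mathbb F_p$ be distinct. Define $L_i$, $L'_j$, and the $h\times h$ matrix $\lambda(v)$ as in Section \ref{s5}, and put $v_*:=(0,1)$. A \emph{relation for $v$} is an integer matrix $e$ with
\[
Q_e(v):=\sum e_{ij}\lambda_{ij}(v)=0\quad\text{in }\mathbb F_p .
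\]

\begin{definition}\label{generic}
The slopes are \emph{$H$-generic} if
\begin{itemize}
\item[(i)] $v_*$ has no nonzero relation of height at most $H$;
\item[(ii)] for each $v\ne0$, either the relations of height at most $H$ span a real space of dimension at most $4$, or $v$ lies in some $L_i$ or $L'_j$ and all these relations are supported on the corresponding line;
\item[(iii)] $\lambda(v)\ne M\lambda(v_*)$ for every $v$ and every signed permutation $M\ne\pm I$ of the entries.
\end{itemize}
\end{definition}

\begin{lemma}\label{slopes}
For each $h\ge3$ there is $C_h$ such that, for all $H\ge2$, the proportion of tuples in $\mathbb F_p^{2h}$ that are not $H$-generic is at most $H^{C_h}/p$.
\end{lemma}

\begin{proof}
We may assume that $p>H':=120H^5$. Regard the slopes as indeterminates, and let $e,e'$ be nonzero integer matrices of height at most $H'$. The following rational functions over $\mathbb F_p$ are nonzero.

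(1) $Q_e(v_*)$. It has a pole along $s_i=t_j$ if $e_{ij}\ne0$.

(2) $Q_e(1,s_i)$, if $e$ is not supported on the $i$th row, and $Q_e(1,t_j)$, if $e$ is not supported on the $j$th column. The reason is the same.

(3) The resultant of the binary quadratic forms $Q_e$ and $Q_{e'}$, if $e_{ij}\ne0=e'_{ij}$ and $e'$ has a nonzero entry outside the $i$th row and the $j$th column. Indeed, on the hyperplane $s_i=t_j$ the form $(s_i-t_j)Q_e$ becomes $e_{ij}(\beta-s_i\alpha)^2$, while $Q_{e'}(1,s_i)$ is still nonzero because of the pole given by that entry.

(4) For each signed permutation $M\ne\pm I$, at least one of the expressions
\begin{gather*}
(s_i-t_j)(s_{i'}-t_{j'})\lambda_{ij}\lambda_{i'j'}-(s_i-t_{j'})(s_{i'}-t_j)\lambda_{ij'}\lambda_{i'j},\\
\lambda_{ij}^{-1}+\lambda_{i'j'}^{-1}-\lambda_{ij'}^{-1}-\lambda_{i'j}^{-1}\qquad(i\ne i',\ j\ne j')
\end{gather*}
at $\lambda=M\lambda(v_*)$. If all expressions of the first kind vanish, then by unique factorization the permutation preserves every pair $\{(i,j),(i',j')\}$, so it is the identity. If those of the second kind vanish too, then all signs are equal. Note that both kinds vanish at every $\lambda(v)$ without zero entries.

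The number of these functions is at most a power of $H$ depending on $h$, and their degrees are bounded in terms of $h$. By the Schwartz--Zippel bound, it suffices to show that distinct slopes at which none of them vanishes are $H$-generic. Conditions (i) and (iii) follow from (1) and (4).

To prove (ii), let $v\ne0$ have five independent relations of height at most $H$. Suppose that the union of their supports contains positions $(i,j)$ and $(i',j')$ with $i\ne i'$ and $j\ne j'$. By Cramer's rule, some combination $e'\ne0$ of height at most $H'$ vanishes at $(i,j)$, $(i,j')$, $(i',j)$, and $(i',j')$. A nonzero entry of $e'$ then lies outside the row and column of $(i,j)$, or outside those of $(i',j')$. This contradicts (3).

So the five relations are supported on one line, say the $i$th row. Some combination $e\ne0$ of height at most $H'$ has zero sum. For it, $0=Q_e(v)=(\beta-s_i\alpha)^2Q_e(v_*)$. By (1), $v\in L_i$. By (2), all relations of height at most $H$ are supported on this row.
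\end{proof}

\subsection{Choice of the constants and the slopes}\label{choice}

Choose $C(q)$ so that, for all $m\ge2$, the number $m^{C(q)}$ exceeds both $(m^2)^{C_{2q}}$ and $(m^2+1)^{4q^2}$.

Formula \eqref{entries} defines $\Phi_F$, and hence $K(F,Z)$, for all $F\in\Sigma$. Consider the tuples $(F,Z_1,\dots,Z_k)$ such that $F$ is a smooth point of $\Sigma$ and the $k$ functions $\det(\Phi_F-Z_c)$ vanish and have independent differentials in $F$. They form a variety over $\mathbb K$ whose projection to the space of $(Z_1,\dots,Z_k)$ is \'etale. Every frame gives a point of this variety, by \eqref{dl}.

There is a polynomial $\Delta\ne0$ over $\mathbb K$ such that over $\{\Delta\ne0\}$ the projection is a finite covering whose coordinate ring is a free module. Write $\Phi_F-Z$ in a basis of this module and clear denominators. We obtain a polynomial matrix $\mathcal M$ over $\mathbb K$ such that, when $\Delta\ne0$,
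\begin{equation}\label{sum}
\dim\ker\mathcal M(Z_1,\dots,Z_k,Z)=\sum_F\dim K(F,Z).
\end{equation}
The sum is over the fiber of the covering. Let $H$ bound the degrees of the minors of $\mathcal M$.

There are finitely many sets of integer vectors of height at most $H$ in $\mathbb R^{m\times m}\oplus\mathbb R^{m\times m}$. Consider their spans, the orthogonal complements of the spans, and the intersections of all these spaces with the two summands. Choose $H_1\ge\max(H,2)$ so that each of these spaces has an integer basis of height at most $H_1$. Apply Lemma \ref{cover} to $\Delta$ and $H_1$. We may take each $\Omega$ to be a product $\Omega_1\times\dots\times\Omega_k$.

As $P\to\infty$ through primes and the $2m$ distinct slopes range over $\mathbb F_P$, the matrices $e^{2\pi\I\lambda(v_*)/P}$ become equidistributed in $\mathbb T$. Indeed, if the $i$th row of an integer matrix $e$ is nonzero, then the sum over $s_i$ of the additive character of $\sum_je_{ij}/(s_i-t_j)$ is $O(\sqrt P)$, by Weil's bound \cite{weil}. Using also Lemma \ref{slopes}, we choose $P_0$ so that for every prime $P>P_0$:
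\begin{itemize}
\item each of the sets $\Omega_c$ contains $e^{2\pi\I\lambda(v_*)/P}$ for some $H_1$-generic slopes with $h=m$;
\item $P>(H+1)^{(k+1)m^2}$, and $P$ is unramified in $\mathbb K$;
\item for each of the above finite sets of vectors, $P$ does not divide the index of the lattice that it generates in the lattice of all integer points of its span.
\end{itemize}
None of these choices depends on $b$.

Let $b$ be as in Theorem \ref{arith}. Select $k$ of its prime factors $P_1,\dots,P_k$ that exceed $P_0$ and are congruent to $3$ modulo $4$. We call them \emph{special}, and the other prime factors \emph{ordinary}.

Let $0\ne X_0\in V_n$. By irreducibility, we can permute its rows and columns so that $X_0^{\rm av}\ne0$. Then we permute the block rows and block columns and choose $\Omega$ as in Lemma \ref{cover}. Define the slopes modulo each prime as follows.
\begin{itemize}
\item Modulo $P_c$, take $H_1$-generic slopes with $e^{2\pi\I\lambda(v_*)/P_c}\in\Omega_c$.
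\item Divide the indices $x=0,\dots,m-1$ into $2q$ \emph{classes}, according to $x\bmod q$ and to whether $x<m/2$. Modulo an ordinary prime, take slopes that are constant on classes and form an $m^2$-generic tuple with $h=2q$.
\end{itemize}

Let $v_c$ be equal to $v_*$ modulo $P_c$ and to $0$ modulo the other primes. Then $(\Lambda(v_1),\dots,\Lambda(v_k))\in\Omega$. So this tuple comes from a frame $(F,A_c,B_c)$ that satisfies \eqref{irr} and carries a positive multiple of $X_0^{\rm av}$.

If \eqref{nondeg} holds, then Theorem \ref{cone} shows that the image of $\rho$ contains all small matrices in an open cone around $X_0$. Since this image is invariant under permutations and the unit sphere of $V_n$ is compact, Theorem \ref{arith} follows. It remains to prove \eqref{nondeg}.

Fix $v\ne0$. Write $\Lambda(v)=\Lambda'\circ\Lambda''$, where $\Lambda'$ comes from the ordinary primes and $\Lambda''$ from the special ones. Apply Lemma \ref{torsion} to $\mathcal M(Z_1,\dots,Z_k,\Lambda'\circ Z)$, over the field generated by $\mathbb K$ and the entries of $\Lambda'$, at the point
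\[
z_0:=(\Lambda_1,\dots,\Lambda_k,\Lambda'').
\]
Let $\Gamma$ be the set defined in that lemma. On the subgroup given by $\Gamma$, the sum \eqref{sum} is at least its value at $z_0$. Near $z_0$, each summand is at most its value at $z_0$. Therefore:
\begin{itemize}
\item[$(*)$] \emph{on the sheet of the covering through $F$, the number $\dim K(\,\cdot\,,\Lambda'\circ Z)$ is constant for all $z=(Z_1,\dots,Z_k,Z)$ near $z_0$ that satisfy $z^e=1$ for $e\in\Gamma$.}
\end{itemize}

\subsection{Blocks for which $v$ vanishes modulo all special primes}

In this case $\Lambda''$ is the all-ones matrix. By Definition \ref{generic}(i), the first $k$ components of every $e\in\Gamma$ are zero. So in $(*)$ we can vary $Z_1,\dots,Z_k$ freely. Multiplying them by scalars of modulus $1$, we reach every point of $S$ near $F$. These points are Zariski dense in $\Sigma$, and $\mathsf F\in\Sigma$. Hence
\[
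\dim K(F,\Lambda(v))\le\dim K(\mathsf F,\Lambda(v)),
\]
and it suffices to bound the right-hand side by $\dim K_0(v)$.

The matrix $\Lambda(v)$ depends only on the classes of the row and the column. Apply Lemma \ref{torsion} to $\Phi_{\mathsf F}-z$, with one variable for each of the $4q^2$ pairs of classes, with the degree bound $m^2$, and over the field $\mathbb Q(\omega)$. Let $\Gamma'$ be the resulting set, and let $W$ be its orthogonal complement in $\mathbb R^{2q\times2q}$. We regard the elements of $W$ as $m\times m$ matrices that are constant on pairs of classes. Then
\begin{equation}\label{ineq}
\dim K(\mathsf F,\Lambda(v))\le\dim K(\mathsf F,e^{\I w})\qquad\text{for all }w\in W .
\end{equation}
Each element of $\Gamma'$ is a relation for $v$ modulo every ordinary prime.

\medskip
\emph{Case 1: $\Gamma'$ spans a space of dimension at most $4$.} The $w\in W$ that depend only on the residues modulo $q$ form a subspace $W'$ of codimension at most $4$ in $\mathbb R^{q\times q}$. By the Chinese remainder theorem, $\mathsf F=F'\otimes F''$ with Hadamard matrices of orders $q$ and $m'$, and $\Phi_{\mathsf F}=\Phi_{F'}\otimes\Phi_{F''}$. So for $w\in W'$, the space $K(\mathsf F,e^{\I w})$ is isomorphic to the direct sum of the spaces $K(F',\bar\chi e^{\I w})$, where $\chi$ runs over the eigenvalues of $\Phi_{F''}$ with multiplicity. For generic $w\in W'$ they all vanish, by Lemma \ref{coset}(b) and $q>81$. By \eqref{ineq}, $K(\mathsf F,\Lambda(v))=0$.

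\medskip
\emph{Case 2: $\Gamma'$ spans a space of dimension greater than $4$.} The second alternative of Definition \ref{generic}(ii) holds at each prime modulo which $v\ne0$. Two lines have at most one common position, so the line is the same for all these primes. Suppose that it is the row of a class $J$; the case of a column is symmetric. Then $v\in L_i$ for $i\in J$, and so $\dim K_0(v)\ge|J|$.

The space $W$ contains the matrix that is $0$ on the rows from $J$ and $1$ elsewhere. By Lemma \ref{coset}(a), for a generic multiple $w$ of this matrix, every $r\in K(\mathsf F,e^{\I w})$ is supported on the rows from $J$. Hence $\Phi r=r$. By \eqref{weyl},
\[
r_{xy}=\sum_\beta f_\beta(x)\omega^{\beta y},\qquad f_\beta(x+\beta)=f_\beta(x),
\]
and each $f_\beta$ is supported on $J$. Two elements of $J$ differ by less than $m/2$, so $J$ contains no coset of a nonzero subgroup of $\mathbb Z_m$. Thus $f_\beta=0$ for $\beta\ne0$. By \eqref{ineq}, $\dim K(\mathsf F,\Lambda(v))\le|J|$.

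\subsection{Blocks for which $v$ is nonzero modulo a special prime}

Let $v\ne0$ modulo $P_c$. In this subsection, $\lambda$ and $Q_e$ are taken modulo $P_c$. Let $\Gamma_c$ be the set of integer pairs $(e',e)$ of height at most $H$ such that
\begin{equation}\label{joint}
Q_{e'}(v_*)+Q_e(v)=0 .
\end{equation}
By the choice of $P_0$, every integer point of the span of $\Gamma_c$ satisfies \eqref{joint}.

Let $\widetilde W$ be the orthogonal complement of $\Gamma_c$, and let $W$ be its projection to the second summand. For $(w',w)\in\widetilde W$, the change
\[
Z_c=\Lambda_c\circ e^{\I w'},\qquad Z=\Lambda''\circ e^{\I w},
\]
with the other variables fixed, preserves the equations in $(*)$. If $\det(\Phi_F-Z_c)$ stays zero, then the point of the sheet stays equal to $F$.

By Definition \ref{generic}(i), the span of $\Gamma_c$ meets the first summand trivially. So $\widetilde W$ projects onto the first summand. The orthogonal complement of $W$ is spanned by relations for $v$ of height at most $H_1$. By Definition \ref{generic}(ii), either $W$ has codimension at most $4$, or it contains all matrices vanishing on some line.

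\medskip
\emph{Case 1: $\widetilde W\to W$ is not injective.} Its kernel contains a nonzero integer vector $(w_0,0)$ of height at most $H_1$. By \eqref{irr} and \eqref{dl}, the eigenphase of $Z_c^{-1}\Phi_F$ has nonzero derivative along $w_0$. So every small $w\in W$ has a small lift $(w',w)\in\widetilde W$ for which this eigenphase is zero. By $(*)$, the number $\dim K(F,\Lambda(v)\circ e^{\I w})$ is constant for small $w\in W$.

By Lemma \ref{coset}(b,c), either $K(F,\Lambda(v))=0$, or this space is spanned by the indicator of a line on which $\Lambda(v)=1$. Suppose that this line is the $i$th row. Then $(\beta-s_i\alpha)(\beta-t_j\alpha)=0$ in $\mathbb Z_b$ for all $j$. The $t_j$ take at least two values modulo each prime, so $v\in L_i$. A column is treated in the same way. In all cases $K(F,\Lambda(v))=K_0(v)$.

\medskip
\emph{Case 2: $\widetilde W\to W$ is injective.} Then $\widetilde W=\{(w',Mw')\}$ for an invertible rational operator $M$. Suppose that $K(F,\Lambda(v))\ne0$. By $(*)$, the function $D_F(\Lambda(v)\circ e^{\I Mw'})$ vanishes on the hypersurface $D_F(\Lambda_c\circ e^{\I w'})=0$ near $0$. By Lemma \ref{poly}(b), $M$ is a signed permutation.

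The integer pairs $(-M^Te,e)$ lie in the span of $\Gamma_c$, so \eqref{joint} gives $\lambda(v)=M\lambda(v_*)$. By Definition \ref{generic}(iii), $M=\pm I$. Thus $(\beta-s_i\alpha)(\beta-t_j\alpha)=\pm1$ modulo $P_c$ for all $i$ and $j$, with the sign of $M$. This forces $\alpha=0$ and $\beta^2=\pm1$. Since $P_c\equiv3\pmod4$, we have $M=I$ and $v\equiv\pm v_*\pmod{P_c}$.

By Lemma \ref{poly}(b) again, $\Lambda(v)=\Lambda(v_c)$. So $(\beta-s_i\alpha)(\beta-t_j\alpha)$ vanishes for all $i$ and $j$ modulo every other prime factor of $b$. Hence $v$ vanishes modulo these primes, and $v=\pm v_c$.

This proves \eqref{nondeg} and completes the proof of Theorem \ref{arith}.\qed

\end{document}
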